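\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{hypo}[propo]{Hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\val}{val}
\def\K{{\rm K}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\PSU{{\rm PSU}}
\def\Sp{{\rm Sp}}
\def\Sz{{\rm Sz}}
\def\Ree{{\rm Ree}}

\begin{document}

\title[2-arc-transitive strongly regular graphs]{Finite 2-arc-transitive strongly regular graphs from their local action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jin and Praeger proved that there are just seven $2$-arc-transitive strongly regular graphs other than the complete bipartite graphs. Their proof goes through the lists of primitive rank $3$ groups, partly by computer. We give a direct proof, based on counting and one character formula. The only classification of groups it uses is that of the $2$-transitive groups, and no machine computation is needed.
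\end{abstract}

\vspace{2mm}

\noindent{\bf Keywords:} $2$-arc-transitive graph, strongly regular graph, $2$-transitive group.

\noindent{\bf Math. Subj. Class.:} 05E18; 05E30; 20B25

\section{Introduction}

A \emph{$2$-arc} of a graph $\Gamma$ is a triple $(y,x,z)$ of distinct vertices with $x$ adjacent to both $y$ and $z$. We call $\Gamma$ \emph{$2$-arc-transitive} if $\Aut(\Gamma)$ is transitive on vertices, on ordered pairs of adjacent vertices, and on $2$-arcs. The stabiliser of a vertex then induces a $2$-transitive group on its neighbours, called the \emph{local action}. A connected non-complete graph with $v$ vertices and valency $k$ is \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ or $\mu$ common neighbours, according as they are adjacent or not.

A graph with both properties has no triangles, and its automorphism group has rank $3$ in the sense of D.~G.~Higman \cite{Higman}. Early results treated particular local actions: symmetric groups \cite{Tsuzuku}, $4$-transitive groups \cite{Bannai-4}, and $\PSL(d,q)$ with $q$ even \cite{Bannai-PSL}. Aschbacher \cite{Aschbacher} excluded the parameters $(3250,57,0,1)$. Cameron and Praeger \cite{CP} studied $2$-arc-transitive graphs of girth $4$ with a faithful almost simple local action and $\mu>6$. The complete list was obtained by Jin and Praeger \cite[Theorem 1.2]{JP}, who applied it to normal quotients of $3$-geodesic-transitive graphs.

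\begin{theo}\label{main}
A finite $2$-arc-transitive strongly regular graph is one of the following:
\begin{itemize}
\item[(1)] $\K_{m,m}$ with $m\geq 2$, the folded $5$-cube, the Gewirtz graph, the $M_{22}$-graph or the Higman--Sims graph, all of girth $4$;
\item[(2)] $C_5$, the Petersen graph or the Hoffman--Singleton graph, all of girth $5$.
\end{itemize}
\end{theo}

The proof in \cite{JP} uses a reduction theorem for primitive groups \cite{Praeger}, the classification of affine $2$-arc-transitive graphs \cite{IP}, a classification for alternating socles \cite{PW}, and the classifications of almost simple rank $3$ groups \cite{Bannai-rank,KL,LS}. It also uses the list of $2$-transitive groups, Aschbacher's theorem and computations in {\sc Magma}. One can instead search the tables of rank $3$ graphs in \cite{BVM}, but these too rest on the classification of rank $3$ groups.

The proof given here keeps only the list of $2$-transitive groups, through which it still depends on the classification of finite simple groups. We never determine the structure of $\Aut(\Gamma)$. Instead we show that $(k,\mu)$ is that of a listed graph, and then quote, as \cite{JP} does, the fact that these graphs are determined by their parameters. In the affine case the argument works with the translation group, and the list is needed only to supply the scalar $-1$ or a transvection.

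The tools are known, and we prove them in the form required. The character formula is G.~Higman's; see \cite[Section 3.7]{Cameron-book}. The bound on fixed vertices is due to Behbahani and Lam \cite{BL}, and the bound on $\mu$ is a Krein condition; see \cite{Biggs}. Comparing the two actions of an arc stabiliser is a standard method \cite{Cameron-sub,CP}. Counting conjugates of an involution, and using that an element of order $3$ moves no vertex to a neighbour, are devices familiar from work on Moore graphs \cite{Aschbacher,MS}.

Section 2 collects the quoted results and the elementary lemmas. Affine local actions are treated in Section 3 and almost simple ones in Section 4. Theorem \ref{main} is deduced in Section 5.

\section{Preliminaries}

\subsection{Graph theoretic notions}

Graphs are finite and simple. We write $\Gamma(x)$ and $\Gamma_2(x)$ for the sets of vertices at distance $1$ and $2$ from $x$. A non-empty set $U$ of vertices is identified with the subgraph it induces, and $\val(U)$ is the average valency of that subgraph. For $g\in\Aut(\Gamma)$, let $\Fix(g)$ be the set of fixed vertices, let $\alpha_0(g)=|\Fix(g)|$, and let $\alpha_1(g)$ be the number of vertices $z$ adjacent to $z^g$. If $\Gamma$ has no triangles and $g^3=1$, then $\alpha_1(g)=0$.

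\subsection{The graphs occurring in Theorem \ref{main}}

Each graph in Table \ref{known} is the unique strongly regular graph with $\lambda=0$ and the given $(k,\mu)$. See \cite{HS} for $\mu=1$, and \cite[Chapter 10]{BVM} for all six graphs and the original references.

\begin{table}[h]
\caption{The six graphs identified by their parameters}\label{known}
\begin{tabular}{lcclcc}
\hline
Graph & $v$ & $(k,\mu)$ & Graph & $v$ & $(k,\mu)$\\
\hline\hline
Petersen & $10$ & $(3,1)$ & Gewirtz & $56$ & $(10,2)$\\
folded $5$-cube & $16$ & $(5,2)$ & $M_{22}$-graph & $77$ & $(16,4)$\\
Hoffman--Singleton & $50$ & $(7,1)$ & Higman--Sims & $100$ & $(22,6)$\\
\hline
\end{tabular}
\end{table}

\subsection{Finite $2$-transitive groups}

We use the classification in the following form; see \cite[Sections 7.3 and 7.4]{Cameron-book} or \cite[Section 7.7]{DM}.

\begin{theo}\label{list}
Let $X$ be a $2$-transitive group of degree $k$. Then one of the following holds.
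\begin{itemize}
\item[(a)] $X=\mathbb{F}_p^d:X_0$ is affine, where $k=p^d$ and $X_0\leq\GL(d,p)$. If $p$ is odd, then $X_0$ contains $-1$, or contains $\SL(a,q)$ with $q^a=k$ and $a\geq3$.
\item[(b)] $X=A_k$ or $S_k$; or $X=\Sp(2m,2)$ with $m\geq3$, $k=2^{m-1}(2^m\pm1)$ and point stabiliser ${\rm O}^\pm(2m,2)$.
\item[(c)] $X$ has socle $\PSL(2,q)$, $\Sz(q)$, $\PSU(3,q)$ or $\Ree(q)$ in its natural action, and $k-1=q,q^2,q^3$ or $q^3$, respectively.
\item[(d)] $\PSL(d,q)\leq X\leq{\rm P\Gamma L}(d,q)$ with $d\geq3$, acting on projective points.
\item[(e)] $k\in\{11,12,15,22,23,24,28,176,276\}$.
\end{itemize}
\end{theo}

The second sentence of (a) is read off from Hering's list of transitive linear groups \cite[Appendix 1]{Liebeck}. For $p$ odd, either $X_0\leq{\rm\Gamma L}(1,p^d)$, or $X_0$ has a normal subgroup $\SL(a,q)$ with $a\geq2$, $\Sp(2a,q)$, $Q_8$, $2^{1+4}$, $\SL(2,5)$ or $\SL(2,13)$. All these subgroups contain $-1$, except $\SL(a,q)$ with $a$ odd. In the first case $X_0\cap\GL(1,p^d)$ has even order, because its index in $X_0$ divides $d$ and the $2$-part of $p^d-1$ exceeds that of $d$.

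\subsection{Some results}

In the next two lemmas $\Gamma$ is any strongly regular graph with parameters $(v,k,0,\mu)$, where $\mu<k$ and $\Gamma\not\cong C_5$. Counting edges gives $|\Gamma_2(x)|=k(k-1)/\mu$. The adjacency matrix $A$ satisfies $A^2+\mu A-(k-\mu)I=\mu J$, so on the orthogonal complement of the all-one vector its eigenvalues are the roots $r>0>-t$ of $X^2+\mu X-(k-\mu)$. If these were irrational they would have equal multiplicities. The trace would then give $2k=\mu(v-1)=k(k+\mu-1)$, forcing $\Gamma\cong C_5$. So $r$ and $t$ are positive integers, and
\begin{equation}\label{param}
\begin{gathered}
t=r+\mu,\qquad k=\mu+rt=r^2+\mu(r+1),\\
k-1=(r+1)(t-1),\qquad \mu v=(k-r)(k+t).
\end{gathered}
\end{equation}
Throughout, $n=r+t=2r+\mu$.

\begin{lemma}\label{char}
The following hold.
\begin{itemize}
\item[(1)] The character $\chi$ of $\Aut(\Gamma)$ on the $(-t)$-eigenspace is integer valued, and
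\[
\chi(g)=\frac{k+r(\alpha_0(g)-1)-\alpha_1(g)}{n},\qquad \chi(1)=\frac{k(r+1)(k-r)}{\mu n}.
\]
If $\chi$ takes a constant value $c$ on the non-identity elements of a subgroup $R$, then $\chi(1)\equiv c\pmod{|R|}$.
\item[(2)] $\mu\leq r(r+1)$.
\item[(3)] If $\mu=1$, then $k\in\{3,7,57\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\psi$ be the character on the $r$-eigenspace. The traces of $g$ and $gA$ are $\alpha_0(g)=1+\psi(g)+\chi(g)$ and $\alpha_1(g)=k+r\psi(g)-t\chi(g)$. Eliminating $\psi(g)$ gives the formulae. Thus $\chi(g)$ is a rational algebraic integer. The congruence holds because $|R|$ divides $\sum_{g\in R}\chi(g)$.

(2) Let $f$ be a vector supported on $\Gamma(x)$ and orthogonal to the $(-t)$-eigenspace. Then $(A-rI)f$ is constant, with value $c$ say. Evaluating on $\Gamma(x)$ gives $f=-c/r$ there, and evaluating at $x$ gives $-kc/r=c$. So $f=0$. Hence $\chi(1)\geq k$, that is,
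\[
0\leq(r+1)(k-r)-\mu n=(r^2+r-\mu)(\mu+r-1).
\]

(3) Here $n=2r+1$ divides $(r^2+r+1)(r+1)(r^2+1)$, and $32$ times this product is $15$ modulo $n$. So $r\in\{1,2,7\}$.
\end{proof}

\begin{lemma}\label{dense}
The following hold.
\begin{itemize}
\item[(1)] $\val(U)\leq r+\mu|U|/(k+t)$ for every non-empty set $U$ of vertices.
\item[(2)] If $1\neq g\in\Aut(\Gamma)$ and $\emptyset\neq U\subseteq\Fix(g)$, then $\val(U)\leq t$.
\item[(3)] $\Gamma_2(x)$ is connected for every vertex $x$.
\item[(4)] If an involution $g$ maps $z$ into $\Gamma_2(z)$, then $|\Gamma(z)\cap\Fix(g)|\equiv\mu\pmod 2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Split the characteristic vector of $U$ into a constant vector and one orthogonal to it. This gives $\val(U)\leq r+(k-r)|U|/v$, and $(k-r)/v=\mu/(k+t)$.

(2) Let $F=\Fix(g)$. For $z\notin F$, the neighbours of $z$ in $F$ are also neighbours of $z^g$, so there are at most $\mu$ of them. Counting the edges leaving $F$, we get
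\[
\mu(v-|F|)\geq(k-\val(F))|F|\geq(k-r)|F|(v-|F|)/v.
\]
Hence $|F|\leq k+t$, and (1) applies.

(3) The graph $\Gamma_2(x)$ has valency $k-\mu=rt>r$. If it had two components, a combination of their characteristic vectors would be orthogonal to the all-one vector and have Rayleigh quotient $rt$.

(4) The fixed neighbours of $z$ are the fixed points of $g$ in $\Gamma(z)\cap\Gamma(z^g)$.
\end{proof}

From here to the end of Section 4 we assume the following, aiming for a contradiction.

\begin{hypo}\label{hyp}
{\rm The graph $\Gamma\not\cong C_5$ is $2$-arc-transitive and strongly regular with parameters $(v,k,0,\mu)$, where $\mu<k$ and $(k,\mu)$ is not in Table \ref{known}. Let $G=\Aut(\Gamma)$, fix an edge $\{x,y\}$, and put $H=G_x$ and $K=G_{xy}$. Let $\overline H$ and $\overline K$ be the groups they induce on $\Gamma(x)$. For a vertex $z$, let $E_z$ be the kernel of $G_z$ on $\Gamma(z)$.}
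\end{hypo}

By \eqref{param} and Lemma \ref{char} we have $r\geq2$, $k\geq8$ and $k>2\mu$, and $\mu\geq2$ unless $k=57$. The \emph{block} of $w\in\Gamma_2(x)$ is the $\mu$-set $B(w)=\Gamma(x)\cap\Gamma(w)$. Any two neighbours of $x$ lie in the blocks of exactly $\mu-1$ vertices. By $2$-arc-transitivity, $H$ is transitive on $\Gamma_2(x)$, the group $K$ is transitive on $\Gamma(y)\setminus\{x\}$, and $H_w$ is transitive on $B(w)$.

\begin{lemma}\label{kernel}
The group $E_y$ centralises $E_x$ and is isomorphic to its image in $\overline K$. This image is normal in $\overline K$ and semiregular on $\Gamma(x)\setminus\{y\}$. Moreover $|E_x|=|E_y|$ divides both $k-1$ and $\mu-1$.
\end{lemma}

\begin{proof}
Let $1\neq g\in E_x$, and let $w\in\Gamma_2(x)$ be moved by $g$. As $B(w)=B(w^g)$, this block contains all common neighbours of $w$ and $w^g$, and hence all fixed neighbours of $w$. So no edge of $\Gamma_2(x)$ joins a moved vertex to a fixed one. By Lemma \ref{dense}(3), $E_x$ is semiregular on $\Gamma_2(x)$. It permutes the $\mu-1$ vertices whose blocks contain two given points, so $|E_x|$ divides $\mu-1$. In the same way $E_y$ is semiregular on $\Gamma(x)\setminus\{y\}\subseteq\Gamma_2(y)$. Thus the normal subgroups $E_x,E_y$ of $K$ intersect trivially, and the remaining assertions follow.
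\end{proof}

\begin{lemma}\label{balanced}
Suppose that each element of $K$ fixes equally many vertices in $\Gamma(x)$ and in $\Gamma(y)$. Then a non-identity element of $H$ fixes at most $t$ vertices of $\Gamma(x)$. In particular $E_x=1$.
\end{lemma}

\begin{proof}
The assumption holds for every edge, by arc-transitivity. So for $1\neq g\in H$ the component of $\Fix(g)$ containing $x$ is regular, and its valency is at most $t$ by Lemma \ref{dense}(2). Finally, $t<k$.
\end{proof}

\section{Affine local action}

In this section $\overline H$ is affine of degree $k=p^d$. Since $57$ is not a prime power, $\mu\geq2$.

We first lift the translation group to $H$. If $E_x\neq1$, then by Lemma \ref{kernel} the group $C_H(E_x)$ induces a non-trivial normal subgroup of $\overline H$, and this contains every translation. Also $p$ does not divide $|E_x|$. So in all cases the preimage of the translation group is $E_x\times N$, where $N$ is an elementary abelian normal subgroup of $H$, regular on $\Gamma(x)$. The non-identity elements of $N$ are conjugate in $H$. The $N$-orbits in $\Gamma_2(x)$ are permuted transitively by $H$, and so they induce regular graphs of a common valency $e$.

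\subsection{The case where $p$ divides $\mu$}

\begin{lemma}\label{modular}
The prime $p$ does not divide $\mu$.
\end{lemma}

\begin{proof}
Suppose that $\mu=Pc$, where $P>1$ is the $p$-part of $\mu$. Since $p^d=r^2+\mu(r+1)$, the prime $p$ divides $r$ and the two summands have the same $p$-part. So $r$ has $p$-part $\sqrt P$, and $P\geq4$.

Let $w\in\Gamma_2(x)$ and $O=w^N$. As $N_w$ is semiregular on $B(w)$, we have $|N_w|\leq P$. As $|O|$ divides $|\Gamma_2(x)|=k(k-1)/\mu$, we have $|O|\leq k/P$. Therefore $|N_w|=P$ and $|O|=k/P$. For $1\neq a\in N$ put $F_a=\Fix(a)\cap\Gamma_2(x)$. Double counting gives $|F_a|=k(P-1)/\mu$. Since $F_a$ is a union of $N$-orbits, their number $h=(P-1)/c$ is a positive integer.

There are $k+\mu(k/P-1-e)$ walks of length $2$ from $w$ to $O$. Each vertex of $\Gamma(x)$ has $c$ neighbours in $O$, so $\mu c$ of these walks pass through $B(w)$. The others pass through $Z=\Gamma(w)\cap\Gamma_2(x)$, a set of size $k-\mu=rt$. Hence
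\begin{equation}\label{walks}
\sum_{z\in Z}|\Gamma(z)\cap O|=(1+c)rt-\mu e,\qquad\text{while}\qquad |\Gamma(z)\cap O|\geq|w^{N_z}|=\frac{P}{|N_{wz}|}.
\end{equation}

\medskip\noindent
\textit{Case 1. $h\geq2$:}
Let $\varphi=\val(F_a)$, which does not depend on $a$. By Lemma \ref{dense}(1), $\varphi<r+P$. Count the pairs consisting of an element $a\neq1$ of $N$ and an arc of $F_a$. This shows that $|N_{wz}|$ has mean $1+(P-1)\varphi/(rt)$ as $z$ ranges over $Z$. By \eqref{walks} and the inequality between arithmetic and harmonic means, $P\leq(1+c)\bigl(1+(P-1)\varphi/(rt)\bigr)$. Since $P-1=ch$, we obtain
\begin{equation}\label{ineq}
(1-1/h)\,r(r+Pc)\leq(1+c)\varphi<(1+c)(r+P).
\end{equation}
If $c=1$, then $h\geq3$ and \eqref{ineq} gives $r<3$. Then $r=2$, $P=4$ and $(k,\mu)=(16,4)$, which is excluded. So $c\geq2$, and the square $P=ch+1$ is at least $9$. Now $2P\leq\mu\leq r(r+1)<2r^2$, so $r$ is a proper multiple of $\sqrt P$, and $r\geq6$. But \eqref{ineq} gives $rP<3(r+P)$, that is, $(r-3)(P-3)<9$, a contradiction.

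\medskip\noindent
\textit{Case 2. $h=1$:}
Here $\mu=P(P-1)$ and each $F_a$ is a single orbit, so $N_{wz}=1$ for $z\in Z\setminus O$. Thus \eqref{walks} gives $P(rt-e)+e^2\leq Prt-\mu e$, whence $e=0$. For $1\neq a\in N$ it follows that $\alpha_1(a)=0$ and $\alpha_0(a)=1+k/P$. So
\[
\chi(a)=\frac kP\cdot\frac{P+r}{n},\qquad\text{where } n=2r+P(P-1).
\]
If $P>4$, then the $p$-part of $n$ is that of $2r$, which is at most $2\sqrt P$. The $p'$-part of $n$ divides $(P+r)/\sqrt P$. Hence $n\leq2(P+r)<n$. If $P=4$, then $r\equiv2\pmod4$ and $k=(r+6)^2-24\equiv8\pmod{16}$, although $k$ is a power of $2$ greater than $\mu=12$.
\end{proof}

\subsection{The case where $p$ does not divide $\mu$}

Now $N_w=1$ for all $w\in\Gamma_2(x)$, since $N_w$ is semiregular on $B(w)$. So each non-identity element of $N$ fixes only $x$, and the number of $N$-orbits in $\Gamma_2(x)$ is
\[
M=\frac{k-1}{\mu}=r+1+\nu,\qquad\text{where } \nu=\frac{r^2-1}{\mu}\text{ is a positive integer.}
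\]
Since $p\nmid\mu$, each block $B(w)$ has a centroid $\gamma(w)$ in the affine space $\Gamma(x)$. The group $H_w$ fixes $\gamma(w)$ and is transitive on $B(w)$, so $\gamma(w)\notin B(w)$.

\begin{lemma}\label{minus}
We have $E_x=1$, the prime $p$ is odd, and $K$ contains an involution $\tau$ inverting $N$.
\end{lemma}

\begin{proof}
Let $w\in\Gamma(y)\setminus\{x\}$. The stabiliser of the $2$-arc $(x,y,w)$ fixes the $2$-arc $(y,x,\gamma(w))$, and these two $2$-arcs have stabilisers of the same order. So $K_w=K_{\gamma(w)}$, and the actions of $K$ on $\Gamma(y)\setminus\{x\}$ and $\Gamma(x)\setminus\{y\}$ are equivalent. Thus Lemma \ref{balanced} applies, and $E_x=1$.

If $p=2$, then $\mu$ is odd. By Lemma \ref{dense}(4), each $w\in\Gamma_2(x)$ is then adjacent to $w^a$ for all $1\neq a\in N$, and $w^N$ is a clique of size $k$. So $p$ is odd.

If $K$ does not contain $-1$, then by Theorem \ref{list}(a) it contains a transvection fixing $k/q$ vertices of $\Gamma(x)$, where $k\geq q^3$. Lemma \ref{char}(2) gives $t<(r+1)^2$, so $k<(r+1)^3$ and $q\leq r$. Then $t\leq1+(k-1)/(q+1)<k/q$, contrary to Lemma \ref{balanced}.
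\end{proof}

\begin{lemma}\label{divides}
The number $\mu$ is even, and $M+2$ divides $2\mu$.
\end{lemma}

\begin{proof}
As $\tau N$ is central in $H/N$, the involution $\tau$ preserves all or none of the $N$-orbits in $\Gamma_2(x)$. It fixes exactly one vertex in each orbit that it preserves.

Suppose that it preserves none, so $\Fix(\tau)=\{x,y\}$. Applying Lemma \ref{dense}(4) to a vertex of $\Gamma(x)\setminus\{y\}$ shows that $\mu$ is odd. By the same lemma, $w\in\Gamma_2(x)$ is adjacent to $w^\tau$ whenever $y\notin B(w)$. The coset $\tau N$ consists of $k$ conjugates of $\tau$, one fixing each point of $\Gamma(x)$. So $w$ is adjacent to its images under $k-\mu$ elements of $\tau N$. These images are distinct, and hence they are all the neighbours of $w$ in $\Gamma_2(x)$. Therefore $w^N\cup w^{\tau N}$ is a union of components of $\Gamma_2(x)$. Lemma \ref{dense}(3) gives $M\leq2$, which is false.

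Thus $F=\Fix(\tau)$ is $\{x,y\}\cup W$, where $W$ contains one vertex of each $N$-orbit in $\Gamma_2(x)$. As $K$ centralises $\tau$ and $H=NK$, the group $K$ is transitive on $W$. Let $w\in W$. Then $\tau$ fixes $\gamma(w)$, so $\gamma(w)=y$ and $y\notin B(w)$. Hence $\tau$ has no fixed point in $B(w)$, and $\mu$ is even.

Let $\varphi$ be the number of neighbours of $w$ in $F$. They all lie in $W$, and $\varphi$ is odd because $k$ is odd. By Lemma \ref{dense}(4), every other neighbour of $w$ has at least two neighbours in $F$. Counting the walks of length $2$ from $w$ to $F$ gives
\[
\varphi^2+2(k-\varphi)\leq k+\mu(M+1-\varphi)=2k-1-\mu(\varphi-1).
\]
So $(\varphi-1)(\varphi-1+\mu)\leq0$ and $\varphi=1$. Thus $F$ has valency $1$.

Consequently every $G$-conjugate of $\tau$ in $H$ fixes just one point of $\Gamma(x)$, and so inverts $N$. These conjugates are therefore the $k$ elements of $\tau N$, and double counting gives $|\tau^G|(M+2)=vk$. A conjugate of $\tau$ that commutes with some $1\neq a\in N$ would preserve $\Fix(a)=\{x\}$ and hence invert $a$. So $N$ acts semiregularly on $\tau^G$, and $k$ divides $|\tau^G|$. Hence $M+2$ divides $v=1+k(M+1)$. It then divides $k-1=\mu M$, and so also $2\mu$.
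\end{proof}

\begin{propo}\label{affine}
The group $\overline H$ is not affine.
\end{propo}

\begin{proof}
By Lemma \ref{divides}, $r+\nu+3\leq2\mu$. If $\mu\leq r$, then $\nu\geq r$ and this fails. So $\nu<r<\mu$.

For $1\neq a\in N$, the vertices $w$ adjacent to $w^a$ form a union of $m$ orbits of $N$, where $m$ does not depend on $a$. Counting such pairs $(w,a)$ gives $e=\mu m$. By Lemma \ref{dense}(1), $e<r+\mu<2\mu$, so $m\leq1$. Also $\chi(a)=k(1-m)/n$ with $k$ odd and $n$ even. Therefore $m=1$ and $\chi(a)=0$.

By Lemma \ref{char}(1), $k$ now divides $\chi(1)=k(1+r(M+1))/n$. So $n$ divides
\[
1+r(M+1)+\nu n=r(2r+3\nu+2).
\]
Since $\mu\nu=r^2-1$, the numbers $n$ and $r$ are coprime. As $2r+3\nu+2<2n$, we get $n=2r+3\nu+2$. Thus $\mu=3\nu+2$ and $r^2=3\nu^2+2\nu+1$. By Lemma \ref{divides}, $r+\nu+3$ divides $6\nu+4$, and the quotient is $1$ or $2$ because $r>\nu$. So $r=5\nu+1$ or $r=2\nu-1$. The only solution is $\nu=6$, $r=11$, giving $\mu=20$, $k=19^2$, $M=18$ and $n=42$.

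In this case $K$ has an element $g$ of order $3$. It fixes $|C_N(g)|\in\{1,19\}$ vertices in each regular $N$-orbit that it preserves, and there are $i\leq19$ such orbits. If $|C_N(g)|=1$, then $g$ preserves no block, since $20\equiv2\pmod3$. Then $\alpha_0(g)=2$ and $\chi(g)=372/42$. Otherwise $\chi(g)=19(19+11i)/42$, which is an integer only for $i\equiv25\pmod{42}$. Both are impossible.
\end{proof}

\section{Almost simple local action}

We now treat cases (b)--(e) of Theorem \ref{list} for $X=\overline H$.

\subsection{Alternating, symplectic and exceptional actions}

\begin{lemma}\label{easy}
Cases {\rm(b)} and {\rm(e)} do not occur.
\end{lemma}

\begin{proof}
In case (b), $\overline K$ is almost simple with socle of order greater than $k-1$, so $E_x=1$ by Lemma \ref{kernel}. Every automorphism of $K$ preserves its permutation character on $\Gamma(x)$. Indeed, automorphisms of $A_{k-1}$ and $S_{k-1}$ are induced by $S_{k-1}$ as $k\geq8$, and those of ${\rm O}^\pm(2m,2)$ are inner. Applying this to conjugation by an element interchanging $x$ and $y$, we see that Lemma \ref{balanced} applies. But a $3$-cycle fixes $k-3$ points and a symplectic transvection fixes $2^{2m-2}$ points. In each case this exceeds $(k+2)/3$, whereas $t=1+(k-1)/(r+1)\leq(k+2)/3$.

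In case (e) we factorise $k-1=(r+1)(t-1)$, where $2\leq r\leq t-1\leq r^2+2r-1$ by Lemma \ref{char}(2). The only possibilities are $21=3\cdot7$, $175=7\cdot25$ and $275=11\cdot25$. The first gives the excluded pair $(k,\mu)=(22,6)$. The others give $\chi(1)=1309/4$ and $\chi(1)=33649/24$.
\end{proof}

\subsection{Groups of Lie rank one}

\begin{lemma}\label{rankone}
Case {\rm(c)} does not occur.
\end{lemma}

\begin{proof}
Let $T$ be the socle of $\overline H$, with characteristic $p$, and put $u=r+1\geq3$. Since $u(t-1)=k-1$ is a power of $p$ and $t-1\geq u-1$, we have $t-1=ju$, where $u$ and $j\geq1$ are powers of $p$. Then $\mu=(j-1)u+2$. So $\mu-1$ is prime to $k-1$, and $E_x=1$ by Lemma \ref{kernel}.

\medskip\noindent
\textit{Case 1. $j>1$:}
We have $\gcd(\mu,k-1)\leq2$, and $\mu$ divides $k(k-1)$. So $\mu$ divides $2k$, and by \eqref{param} we may write $2r^2=\mu c$. Here $c>1$ by Lemma \ref{char}(2), and $2c\equiv2\pmod u$. Hence $c>u/2$, so $\mu<4u$ and $j\leq4$. Since $(j-1)r\equiv-(j+1)\pmod\mu$, the number $\mu$ divides $2(j+1)^2$. This leaves $(j,u)=(2,4)$, $(2,16)$, $(4,16)$ and $(3,3)$, and the last violates Lemma \ref{char}(2). The other three give
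\[
\begin{array}{lll}
(k,\mu)=(33,6), & T=\PSL(2,32), & \pi=31;\\
(k,\mu)=(513,18), & T=\PSL(2,512)\text{ or }\PSU(3,8), & \pi=7;\\
(k,\mu)=(1025,50), & T=\PSL(2,1024)\text{ or }\Sz(32), & \pi=31.
\end{array}
\]
In each row the prime $\pi$ divides $q-1$ but not $|H:T|$, and each element of order $\pi$ in a vertex stabiliser fixes exactly two neighbours of that vertex. Take such an element of $H$, fixing $y$ and $z$ in $\Gamma(x)$. It fixes one or two of the common neighbours of $y$ and $z$. So $\mu\equiv1$ or $2\pmod\pi$, which is false in every row.

\medskip\noindent
\textit{Case 2. $j=1$:}
Now $\mu=2$, $k=u^2+1$, $n=2u$ and $\chi(1)=k(u^2-u+2)/4$. So $4\nmid u$, and $p$ is odd. As $k-1$ is a square, $T=\PSL(2,q)$ or $\PSU(3,q)$ with $q$ a square. The map $w\mapsto B(w)$ identifies $\Gamma_2(x)$ with the set of $2$-subsets of $\Gamma(x)$.

If $p\neq3$, then $3$ divides $q-1$, and $T$ has a diagonal element $g$ of order $3$ fixing exactly two points of $\Gamma(x)$. Then $\alpha_0(g)=4$, and $\chi(g)=(u^2+3u-2)/(2u)$ is not an integer.

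So $p=3$. A Sylow $3$-subgroup of $T_y$ has order $u^2$ and exponent $3$, and is regular on $\Gamma(x)\setminus\{y\}$. Its non-identity elements have $\alpha_0=2$ and $\chi=(u+1)/2$. By Lemma \ref{char}(1),
\[
2-u\equiv4\chi(1)\equiv2u+2\pmod{u^2}.
\]
Hence $u=3$ and $(k,\mu)=(10,2)$, which is excluded.
\end{proof}

\subsection{Projective groups}

\begin{lemma}\label{proj}
Case {\rm(d)} does not occur.
\end{lemma}

\begin{proof}
Identify $\Gamma(x)$ with the points of ${\rm PG}(d-1,q)$, of characteristic $p$, and let $T=\PSL(d,q)$. The elations with centre $y$ form the unique minimal normal subgroup $Q\cong\mathbb{F}_q^{d-1}$ of $\overline K$. The $Q$-orbits on $\Gamma(x)\setminus\{y\}$ are the lines through $y$ with $y$ removed, and each non-identity element of $Q$ fixes $(k-1)/q>1$ points. So $E_x=1$ by Lemma \ref{kernel}. An element interchanging $x$ and $y$ normalises $K$, and hence $Q$. So the $Q$-orbits on $\Gamma(y)\setminus\{x\}$ also have length $q$, and each non-identity element of $Q$ fixes $(k-1)/q$ neighbours of $y$.

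Suppose that $\mu=1$, so $k=57$ and $q=7$. For $1\neq g\in Q$, both $x$ and $y$ have valency $8$ in $F=\Fix(g)$. Two non-adjacent vertices of $F$ have a unique common neighbour, and it lies in $F$. They therefore have the same valency in $F$, since the edges between their other neighbours form a perfect matching. No vertex is adjacent to both $x$ and $y$, so $F$ is strongly regular with parameters $(65,8,0,1)$. This contradicts Lemma \ref{char}(3). Thus $\mu\geq2$.

We claim that every block lies in a line and that $T$ is transitive on $\Gamma_2(x)$. Let $w\in\Gamma(y)\setminus\{x\}$. Then $|Q:Q_w|=q$, and $K_wQ$ normalises $Q_w$ and has index $(k-1)/q$ in $K$. This index is prime to $p$, so $K_wQ$ contains a Sylow $p$-subgroup of $T_y$. That subgroup acts on $Q$ as a full unitriangular group. It preserves a hyperplane $Q_0$ of $Q$ and is transitive on each other coset of $Q_0$, so the only invariant subgroup of index $q$ is $Q_0$. Thus $Q_w=Q_0$, which is the pointwise stabiliser in $Q$ of a line $\ell$ through $y$. Comparing indices gives $K_wQ=K_\ell$. It follows that $K_w$ is transitive on the other lines through $y$, and $Q_w$ is transitive on the points other than $y$ of each of them. So $K_w$ is transitive on the $k-q-1>k/2>\mu$ points outside $\ell$, and $B(w)\subseteq\ell$. Also $K=K_\ell T_y=K_wT_y$, so $T_y$ is transitive on $\Gamma(y)\setminus\{x\}$. The claim follows.

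\medskip\noindent
\textit{Case 1. $\mu=q+1$:}
Each line $\ell$ is the block of $q$ vertices. These lie on a total of $q(k-q-1)=q^3(1+q+\cdots+q^{d-3})$ edges of $\Gamma_2(x)$. Adjacent vertices have disjoint blocks, and $H_\ell$ is transitive on the lines disjoint from $\ell$. So these edges are shared equally among those lines. This is impossible, because the number of lines disjoint from $\ell$ is a multiple of $q^4$ (possibly zero).

\medskip\noindent
\textit{Case 2. $\mu\leq q$:}
First, distinct vertices have distinct blocks. For suppose not. Then for some, and hence every, pair of vertices at distance $2$, a third vertex is adjacent to all their common neighbours. Applied to $y,z\in\Gamma(x)$, this gives a third point lying in every block through $y$ and $z$. That point is on the line $yz$, and $T_{yz}$ is transitive on the points of this line other than $y$ and $z$. So these blocks contain the whole line, contrary to $\mu\leq q$.

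By Lemma \ref{dense}(3) there are adjacent $w,w'\in\Gamma_2(x)$ whose blocks lie in distinct lines $\ell,\ell'$. Regard these lines as $2$-dimensional subspaces. Some element of $T$ maps $w$ to $w'$, and it induces a linear isomorphism $\theta\colon\ell\to\ell'$, which we may multiply by any non-zero scalar. We extend $\theta$ to an element $g\in\SL(d,q)$ of order $3$, acting trivially on a complement of $\ell+\ell'$.
\begin{itemize}
\item If $\ell\cap\ell'=0$, let $g\colon a\mapsto a^\theta\mapsto-a-a^\theta$ for all $a\in\ell$.
\item If $\ell\cap\ell'=\langle b\rangle$ and $b^\theta\in\langle b\rangle$, scale $\theta$ so that $b^\theta=b$. Choose $a\in\ell\setminus\langle b\rangle$, and let $g\colon b\mapsto b$, $a\mapsto a^\theta\mapsto-a-a^\theta$.
\item If $\ell\cap\ell'=\langle b\rangle$ and $b^\theta\notin\langle b\rangle$, let $g$ permute the independent vectors $b^{\theta^{-1}},b,b^\theta$ cyclically.
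\end{itemize}
Then $B(w)^g=B(w')$, so $w^g=w'$, and $w,w^g,w^{g^2}$ form a triangle. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Gamma$ be a $2$-arc-transitive strongly regular graph with parameters $(v,k,\lambda,\mu)$. Since $\Gamma$ is connected and not complete, some $2$-arc has non-adjacent ends. Hence all $2$-arcs do, and $\lambda=0$. If $\mu=k$, then non-adjacent vertices have the same neighbours, and $\Gamma\cong\K_{k,k}$ with $k\geq2$.

Suppose that $\mu<k$ and $\Gamma\not\cong C_5$. Proposition \ref{affine} and Lemmas \ref{easy}, \ref{rankone} and \ref{proj} cover all cases of Theorem \ref{list}, so Hypothesis \ref{hyp} cannot hold. Thus $(k,\mu)$ appears in Table \ref{known}, and $\Gamma$ is the corresponding graph. In all cases the girth is $5$ if $\mu=1$ and $4$ if $\mu\geq2$. \qed

\end{document}
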